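\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sT}{\mathscr T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\rH}{\mathrm H}
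\newcommand{\G}{\Gamma}

\begin{document}

\title{A non-abelian Deligne--Kato formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Deligne--Kato formula for nearby cycles on a relative curve, and the Grothendieck--Ogg--Shafarevich formula, to sheaves of non-abelian finite groups of order prime to the residue characteristic $p$, with arbitrary wild ramification. It follows that the prime-to-$p$ fundamental group of a wild Galois covering of an affine curve or of a Milnor fiber, with the outer action of the Galois group, is determined by Euler characteristics of $\ell$-adic sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{intro}
Fix an excellent henselian trait $S=\spec(R)$ whose residue field $k$ is algebraically closed of characteristic $p>0$. Write $s$ and $\eta$ for its two points and $\bar\eta$ for a geometric point above $\eta$. Consider the henselization $H$ of a smooth relative curve over $S$ at a closed point of the special fiber, and a dense open immersion $u:U\to H_\eta$. The scheme $H_{\bar\eta}$ is the Milnor fiber. For a locally constant sheaf of finite groups $\sG$ on $U$, the non-abelian nearby cycles of $\sG$ are the $u_!\sG$-torsors on $H_{\bar\eta}$. We count them when the stalk $N$ of $\sG$ has order prime to $p$. The monodromy group of $\sG$ is arbitrary, and so is its ramification, both on the generic fiber and along the special fiber.

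\subsection{}
For a sheaf $\sF$ of vector spaces over a finite field of characteristic $\ell\ne p$, the answer is the formula of Deligne and Kato (\cite{La} 5.1.1, \cite{Ka1} 6.7, \cite{Ka2} 4.5):
\begin{equation}\label{DKintro}
\dim \rH^0(H_{\bar\eta},u_!\sF)-\dim \rH^1(H_{\bar\eta},u_!\sF)=\varphi_s(\sF)-\varphi_\eta(\sF).
\end{equation}
Here $\varphi_\eta(\sF)$ is the sum of $\sw_t(\sF)+\rank(\sF)$ over the points $t$ of $H_{\bar\eta}-U_{\bar\eta}$. The integer $\varphi_s(\sF)$ is read at the generic point of $H_s$. Hu expressed it through the refined Swan conductors of Abbes and Saito (\cite{Hu} 11.6, 11.9).

\subsection{}
For general $\sG$ and every prime $\ell\neq p$, we define a virtual locally constant $\Fl$-sheaf $L_\ell(\sG)$ (\ref{lin}, \ref{linsheaf}). Its restriction to a $p$-subgroup $P$ of the monodromy group is the sum of the composition factors of a $P$-stable Sylow $\ell$-subgroup of $N$. It is zero if $\ell$ does not divide $\sharp N$. Our main result (\ref{main}, \ref{DK}) is the equality
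\begin{equation}\label{mainintro}
\sum_{T\in \rH^1(H_{\bar\eta},u_!\sG)}\frac1{\sharp\Aut(T)}
=\prod_{\ell\ne p}\ell^{\,\varphi_\eta(L_\ell(\sG))-\varphi_s(L_\ell(\sG))}.
\end{equation}
If $U\neq H_\eta$, the torsors have no non-trivial automorphism, so the left side is the cardinality of $\rH^1(H_{\bar\eta},u_!\sG)$. The same formula counts the $\sG$-torsors on $U_{\bar\eta}$.

\subsection{}
The proof goes through a global formula. Let now $U$ be a smooth connected affine curve over $k$. For a point at infinity $x$, let $(I_x^t)$ be the upper numbering filtration of the inertia group, and put
\begin{equation}\label{Sw}
\Sw_x(\sG)=\exp\int_0^\infty\log\,[N:N^{I_x^t}]\,dt .
\end{equation}
This number is an integer, and we prove (\ref{GOS})
\begin{equation}\label{GOSintro}
\sum_{T\in \rH^1(U,\sG)}\frac1{\sharp\Aut(T)}=(\sharp N)^{-\chi(U)}\prod_x\Sw_x(\sG).
\end{equation}
For abelian $\sG$, this is the Grothendieck--Ogg--Shafarevich formula \cite{Ra}. For constant $\sG$, it amounts to Grothendieck's theorem that the maximal prime-to-$p$ quotient $\pi_1(U)^{(p')}$ is free of rank $1-\chi(U)$ (\cite{SGA1} XIII 2.12).

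\subsection{}
These formulas describe fundamental groups. Let $Y\to U$ be a connected Galois covering of group $\G$, where $U$ is an affine curve or a punctured Milnor fiber. Then $\pi_1(U)$ has a quotient $\Pi$ which is an extension of $\G$ by $\pi_1(Y)^{(p')}$. We show that this extension is determined up to isomorphism by the Euler characteristics of the sheaves attached to the representations of $\G$ (\ref{structure}). For instance, let $\G$ be an abelian $p$-group and $U$ an affine curve over $k$. Then $\Pi$ is a completion of the free product of a free group of rank $1-\chi(U)$ and of the ramification groups $\G_x^1,\G_x^2,\dots$ at the points at infinity (\ref{presentation}). This holds whether or not the covering lifts to characteristic zero.

We also show that, for an affine curve over $\eta$, the action of the wild inertia group on the geometric prime-to-$p$ fundamental group is determined by its action on $\rH^1$ (\ref{monodromy}). By contrast, the action of the full inertia group on the fundamental group detects bad reduction that $\rH^1$ does not see \cite{Od}.

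\subsection{}
Here is the earlier work closest to ours. For constant coefficients, Sa\"\i di proved the freeness of prime-to-$p$ fundamental groups of formal fibers \cite{Sa2}. Our \S4 is a form of the known description of tame coverings of semi-stable curves by graphs of groups \cite{Sa1}. Serre used the Grothendieck--Ogg--Shafarevich formula to solve embedding problems with abelian kernel \cite{Se2}. Computing the fixed points of a coprime action on stable Sylow subgroups is an idea of Wielandt \cite{Wi}.

For solvable $N$, formulas \eqref{mainintro} and \eqref{GOSintro} reduce to the abelian ones by d\'evissage. For simple $N$ we use two deep results: the classification of finite simple groups, through the structure of their automorphism groups, and Oort's conjecture, proved by Obus--Wewers and Pop \cite{OW,Po}. We prove nothing for groups $N$ of order divisible by $p$, for which the sets of torsors are in general infinite, nor for proper curves.

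\subsection{}
The virtual sheaves $L_\ell(\sG)$ are constructed in \S3. Section 4 describes the specialization of torsors. We prove \eqref{GOSintro} in \S5 and \eqref{mainintro} in \S6. The applications to fundamental groups are in \S7.

\section{Notation}

\subsection{}
We keep $R$, $S$, $k$ and $p$ as in \ref{intro}, and write $K$ for the fraction field of $R$ and $\pi$ for a uniformizer. The letter $\ell$ stands for a prime different from $p$, and $v_\ell$ for the $\ell$-adic valuation. A \emph{$p'$-group} is a finite group of order prime to $p$. For a finite group $\G$, we denote by $R_\ell(\G)$ the Grothendieck group of finite dimensional $\Fl[\G]$-modules. Two elements of $R_\ell(\G)$ are \emph{$p$-equivalent} if they have the same restriction to every $p$-subgroup, that is, if their Brauer characters agree on the $p$-elements. Taking invariants under a $p$-subgroup is exact, so it makes sense on $R_\ell(\G)$.

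\subsection{}\label{mass}
A groupoid $\sT$ is \emph{finite} if it has finitely many isomorphism classes and finite automorphism groups. Its \emph{mass} $|\sT|$ is the sum of $1/\sharp\Aut(T)$ over the isomorphism classes. If a finite group $N$ acts on a finite set $Z$, the quotient groupoid has mass $\sharp Z/\sharp N$. Fibers and fiber products of groupoids are taken in the $2$-categorical sense. If $\sT'$ is finite and all fibers of a functor $\sT\to\sT'$ are finite of mass $m$, then $\sT$ is finite and $|\sT|=m|\sT'|$.

\subsection{}
We write $\Tors(Z,\sG)$ for the groupoid of right torsors under an \'etale sheaf of groups $\sG$ on a scheme $Z$. If $\sG$ is abelian with finite cohomology, its mass is $\sharp\rH^1(Z,\sG)/\sharp\rH^0(Z,\sG)$.

Suppose that a finite group $\G$ acts on $Z$ and on a finite group $N$. We write $\Tors_\G(Z,N)$ for the groupoid of $N$-torsors $T$ on $Z$ with an action of $\G$ above that on $Z$, such that $\sigma(tn)=\sigma(t)\sigma(n)$. If $Z\to U$ is a $\G$-torsor and $\sG$ is the sheaf on $U$ obtained by twisting $N$, then $\Tors_\G(Z,N)\simeq\Tors(U,\sG)$ by descent.

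\subsection{}\label{abGOS}
We write $\chi(U,\sF)=\sum(-1)^i\dim\rH^i(U,\sF)$, and $\chi(U)$ if $\sF$ is constant of rank one. For a smooth connected curve $U$ over $k$ and a locally constant $\Fl$-sheaf $\sF$ with stalk $V$, we have \cite{Ra}
\begin{equation}\label{abGOSeq}
\chi(U,\sF)=\chi(U)\dim V-\sum_x\sw_x(\sF),\qquad \sw_x(\sF)=\int_0^\infty\codim V^{I_x^t}\,dt ,
\end{equation}
and the $\sw_x(\sF)$ are integers. The group $I_x^t$ is pro-$p$ for $t>0$. Hence $\chi(U,\sF)$ depends only on the $p$-equivalence class of $V$. These invariants extend to virtual sheaves by additivity.

\section{Virtual representations attached to a coprime action}

\subsection{}\label{coprime}
Let a finite $p$-group $P$ act on a $p'$-group $N$. We recall the following facts (\cite{Is} \S3E).
\begin{itemize}
\item[(a)] There is a $P$-stable Sylow $\ell$-subgroup $N_\ell$ of $N$, unique up to conjugation by $N^P$.
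\item[(b)] The group $N_\ell^P$ is a Sylow $\ell$-subgroup of $N^P$.
\item[(c)] The set $\rH^1(P,N)$ has one element. Thus taking $P$-invariants preserves exact sequences of $p'$-groups, and there are exactly $[N:N^P]$ cocycles $P\to N$.
\end{itemize}
For an $\ell$-group $M$ with an action of $P$, choose a $P$-stable subnormal series with elementary abelian quotients $M_i$, and put $[M]=\sum_i[M_i\otimes_{\F_\ell}\Fl]\in R_\ell(P)$. By the Jordan--H\"older theorem, this does not depend on the series.

\begin{proposition}\label{lin}
Let $E$ be a finite group and $N$ a normal $p'$-subgroup. For $\sigma\in E$, let $\sigma_p$ be its $p$-part, $N_\ell$ a $\sigma_p$-stable Sylow $\ell$-subgroup of $N$, and $\lambda(\sigma)$ the value at $\sigma_p$ of the Brauer character of $[N_\ell]$. There is a unique $L_\ell(N)\in R_\ell(E/N)$ whose inflation to $E$ has Brauer character $\lambda$. Moreover:
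\begin{itemize}
\item[(i)] For a $p$-subgroup $P$ of $E$, the restriction of $L_\ell(N)$ to $P$ is $[N_\ell]$, where $N_\ell$ is any $P$-stable Sylow $\ell$-subgroup. We have $\dim L_\ell(N)^P=v_\ell(\sharp N^P)$.
\item[(ii)] If $N'\subset N$ is normal in $E$, then $L_\ell(N)=L_\ell(N')+L_\ell(N/N')$ in $R_\ell(E)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \ref{coprime}(a), $\lambda$ is a well defined class function. Let $\sigma,\sigma'$ be $p$-elements with the same image in $E/N$. They generate Sylow $p$-subgroups of $N\langle\sigma\rangle$, which are conjugate under $N$ and inject into $E/N$. So $\sigma$ and $\sigma'$ are conjugate, and $\lambda$ is a function on $E/N$.

Let $A=A_p\times A'$ be a nilpotent subgroup of $E/N$, where $A_p$ is its Sylow $p$-subgroup. Lift $A_p$ to a $p$-subgroup $P$ of $E$. The restriction of $\lambda$ to $A$ is inflated from the Brauer character of $[N_\ell]\in R_\ell(P)$, which is an ordinary character since $\ell\neq p$. By Brauer's characterization of characters (\cite{Se1} 11.1), $\lambda$ is a virtual character of $E/N$ over $\overline{\mathbb Q}_\ell$. Its reduction modulo $\ell$ is $L_\ell(N)$. Uniqueness holds because a class is determined by its Brauer character.

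The first assertion of (i) follows from the definition. The second follows from \ref{coprime}(b) and (c). For (ii), observe that $N_\ell\cap N'$ and the image of $N_\ell$ in $N/N'$ are $\sigma_p$-stable Sylow $\ell$-subgroups.
\end{proof}

\subsection{}\label{linsheaf}
If a finite group $\G$ acts on a $p'$-group $N$, we get $L_\ell(N)\in R_\ell(\G)$ by taking $E=N\rtimes\G$. The value $\lambda(\sigma)$ depends only on the automorphism of $N$ induced by $\sigma$, so the construction commutes with restriction and inflation. It therefore attaches to a locally constant sheaf of $p'$-groups $\sG$ a virtual locally constant $\Fl$-sheaf $L_\ell(\sG)$.

\begin{lemma}\label{pequiv}
Let a finite group $\G$ act on a $p'$-group $N$.
\begin{itemize}
\item[(i)] If $N$ is an $\F_\ell$-vector space, $L_\ell(N)$ is $p$-equivalent to $N\otimes_{\F_\ell}\Fl$.
\item[(ii)] Suppose that $N=N_1\times\dots\times N_r$ and that $\G$ permutes the factors transitively. Let $\G_1$ be the stabilizer of $N_1$. Then $L_\ell(N)$ is $p$-equivalent to $\mathrm{Ind}_{\G_1}^\G L_\ell(N_1)$.
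\item[(iii)] If $Q$ is a normal $p$-subgroup of $\G$, then $L_\ell(N^Q)$ and $L_\ell(N)^Q$ are $p$-equivalent in $R_\ell(\G/Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is clear. In (ii), let $\sigma$ be a $p$-element. A $\sigma$-stable Sylow $\ell$-subgroup of $N$ is a product of Sylow subgroups of the $N_i$, which $\sigma$ permutes. Only the factors stable under $\sigma$ contribute to the Brauer character, and this is the formula for an induced character. In (iii), let $P\supset Q$ be a $p$-subgroup of $\G$ and $N_\ell$ a $P$-stable Sylow $\ell$-subgroup. By \ref{coprime}(b), $N_\ell^Q$ is a $P$-stable Sylow $\ell$-subgroup of $N^Q$. By \ref{coprime}(c), $[N_\ell^Q]=[N_\ell]^Q$.
\end{proof}

\begin{lemma}\label{fixed}
Let a finite group $\G$ act on a scheme $Z$ and on a $p'$-group $N$. Let $Q$ be a normal $p$-subgroup of $\G$ acting trivially on $Z$. Then $T\mapsto T^Q$ is an equivalence
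\[
\Tors_\G(Z,N)\simeq\Tors_{\G/Q}(Z,N^Q),
\]
compatible with pull-back.
\end{lemma}

\begin{proof}
A geometric fiber of $T$ has cardinality prime to $p$, so $Q$ has a fixed point in it. Two fixed points differ by a unique element of $N^Q$. Hence $T^Q$ is an $N^Q$-torsor. A quasi-inverse is $T'\mapsto T'\times^{N^Q}N$.
\end{proof}

\section{Specialization of torsors on semi-stable curves}

\subsection{}\label{ss}
Let $\cY$ be a scheme proper over a finite product of noetherian henselian local rings, each dominating $R$ and having residue field $k$. We assume that $\cY$ is a semi-stable curve: its henselization at any closed point is that of $R[w]$ or of $R[w,w']/(ww'-\pi^a)$, $a\geqslant1$, at the origin. Let $\cD\subset\cY$ be a finite union of disjoint sections passing through smooth points. The points of $\cD_s$ are called \emph{marked}. Let $L$ be an algebraic extension of $K$ whose absolute Galois group is pro-$p$, and $\cO_L$ the integral closure of $R$ in $L$. Every element of $L$ is an $n$-th power for all $n$ prime to $p$. We put $Y^\circ=(\cY-\cD)\otimes_RL$.

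Let $Z$ be a finite set of closed points of $\cY_s$ containing the nodes and the marked points. For $z\in Z$, we put $M_z=Y^\circ\times_\cY\spec(\cO^h_{\cY,z})$. For a branch $b$ of $\cY_s$ at $z$, we denote by $K_b$ its henselian field of fractions. For a point $y$ of $\cD\otimes_RL$, we denote by $K_y$ the fraction field of the henselization of $\cY\otimes_RL$ at $y$.

\begin{proposition}\label{glue}
Let $N$ be a $p'$-group. There is a cartesian square of groupoids
\[
\xymatrix{
\Tors(Y^\circ,N)\ar[r]\ar[d]&\Tors(\cY_s-Z,N)\ar[d]\\
\prod_{z\in Z}\Tors(M_z,N)\ar[r]&\prod_b\Tors(K_b,N)}
\]
whose vertical arrows are the restrictions. It is compatible with the automorphisms of $N$, and with the automorphisms of $\cY\otimes_R\cO_L$ that are semi-linear over $\cO_L$ and preserve $\cD$ and $Z$. Moreover:
\begin{itemize}
\item[(i)] If $z$ is smooth and unmarked, then $\Tors(M_z,N)\simeq\Tors(z,N)$.
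\item[(ii)] If $z$ is a node or is marked, then $\Tors(M_z,N)\to\Tors(K_b,N)$ is an equivalence for each branch $b$ at $z$.
\item[(iii)] If $y\in\cD\otimes_RL$ specializes to $z$, then $\Tors(M_z,N)\to\Tors(K_y,N)$ is an equivalence.
\end{itemize}
\end{proposition}

\begin{proof}
Let $j$ and $i$ be the immersions of $Y^\circ$ and $\cY_s$ in $\cY\otimes_R\cO_L$. Let $\Psi$ be the stack on $\cY_s$ obtained by applying $i^*j_*$ to the stack of $N$-torsors. Its stalk at $z$ is $\Tors(M_z,N)$. By the proper base change theorem for ind-finite stacks (\cite{Gi} VII \S2.2), the sections of such a stack on a scheme proper over a noetherian strictly henselian local ring are its sections on the closed fiber. Apply this to $\cY_s$ and to the base changes of $\cY$ to the finite extensions of $R$ in $\cO_L$, and pass to the limit. We obtain $\Tors(Y^\circ,N)\simeq\Psi(\cY_s)$.

An $N$-torsor is tamely ramified along the special fiber. By Abhyankar's lemma, this ramification is removed by extracting a root, of order prime to $p$, of a uniformizer of a trait of definition. Such a root lies in $L$. By purity of the branch locus, $\Psi$ is therefore the stack of $N$-torsors on the smooth unmarked locus of $\cY_s$. This gives (i). A section of $\Psi$ on $\cY_s$ consists of a section on $\cY_s-Z$, an object of each stalk $\Psi_z$, and isomorphisms between their restrictions to the fields $K_b$. This gives the square. Its construction involves no choice, so it is compatible with automorphisms.

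Let $z$ be a node or a marked point. Choose the coordinate $w$ so that it induces a uniformizer of $K_b$ and, in the second case, so that it defines $\cD$. Over a finite extension of $R$, a tame covering is dominated by one obtained by extracting roots of $w$ and of a uniformizer. For a marked point this is Abhyankar's lemma, and for a node it is its logarithmic form (\cite{Il} 7.6). So every $N$-torsor on $M_z$ is trivialized by a Kummer covering $M_z[w^{1/n}]$ with $n$ prime to $p$. This covering is connected. It specializes to $K_b[w^{1/n}]$ and, in the marked case, restricts to $K_y[w^{1/n}]$. Thus the groupoids in (ii) and (iii) are compatibly equivalent to the groupoid of continuous homomorphisms $\varprojlim_{p\nmid n}\mu_n\to N$ modulo conjugation.
\end{proof}

\section{The non-abelian Grothendieck--Ogg--Shafarevich formula}

\subsection{}\label{framed}
Let $X$ be a smooth proper connected curve of genus $g$ over $k$, $D$ a non-empty finite set of closed points, and $U=X-D$. For $x\in D$, let $K_x$ be the fraction field of $\cO^h_{X,x}$ and $I_x$ its absolute Galois group. Let $\sG$ be a locally constant sheaf of $p'$-groups on $U$, with stalk $N$. We put
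\begin{equation}\label{e}
e(U,\sG)=\prod_\ell\ell^{-\chi(U,L_\ell(\sG))}=(\sharp N)^{-\chi(U)}\prod_{x\in D}\Sw_x(\sG).
\end{equation}
The second equality follows from \eqref{abGOSeq} and \ref{lin}(i). These also show that $\Sw_x(\sG)=\prod_\ell\ell^{\sw_x(L_\ell(\sG))}$, and that the exponents are non-negative integers.

For the gluing in \S6 we need to prescribe the torsors at some of the points at infinity. Let $\Sigma\subset D$, and let $T_x$ be a $\sG$-torsor over $K_x$ for each $x\in\Sigma$. We denote by $\Tors(U,\sG;(T_x))$ the groupoid of $\sG$-torsors $T$ on $U$ equipped with isomorphisms $T|_{K_x}\simeq T_x$ for $x\in\Sigma$.

\begin{theorem}\label{GOS}
If $\Sigma\neq D$, the groupoid $\Tors(U,\sG;(T_x))$ is finite of mass $e(U,\sG)$.
\end{theorem}

In particular, the mass depends neither on $\Sigma$ nor on the $T_x$. The proof is given in \ref{proofGOS}.

\begin{lemma}\label{lift}
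Let $V$ be a connected noetherian scheme such that $\rH^2(V,\sF)=0$ for every $\ell\neq p$ and every locally constant constructible $\F_\ell$-sheaf $\sF$. Let $N$ be a normal $p'$-subgroup of a finite group $E$. Then every continuous homomorphism $\alpha:\pi_1(V)\to E/N$ lifts to $E$.
\end{lemma}

\begin{proof}
We argue by induction on $\sharp N$, and suppose $N\neq1$. If a proper subgroup of $E$ maps onto $E/N$, we replace $E$ by it, which decreases $N$. Otherwise $N$ lies in the Frattini subgroup of $E$, and so is nilpotent. It then has a characteristic subgroup $N'\ne N$ such that $N/N'$ is elementary abelian. The obstruction to lifting $\alpha$ to $E/N'$ lies in $\rH^2(\pi_1(V),N/N')$, which injects into $\rH^2(V,N/N')=0$. We conclude by induction.
\end{proof}

\begin{lemma}\label{abelian}
Theorem \ref{GOS} holds if $N$ is an $\F_\ell$-vector space.
\end{lemma}

\begin{proof}
Let $j:U\to U'=U\cup\Sigma$ be the inclusion. As $U'$ is affine, $\rH^2(U',j_!\sG)=0$. So $\rH^1(U,\sG)\to\prod_{x\in\Sigma}\rH^1(K_x,\sG)$ is surjective, and our groupoid is non-empty. Subtracting one of its objects identifies it with $\Tors(U',j_!\sG)$, whose mass is $\ell^{-\chi(U',j_!\sG)}$. The Euler characteristic of $\sG$ over each $K_x$ is zero, so $\chi(U',j_!\sG)=\chi(U,\sG)$. We conclude by \ref{pequiv}(i) and \ref{abGOS}.
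\end{proof}

\begin{lemma}\label{cyclic}
Theorem \ref{GOS} holds if the image of every $I_x$ in $\Aut(N)$ is cyclic.
\end{lemma}

\begin{proof}
Let $\G$ be the image of $\pi_1(U)$ in $\Aut(N)$, and $Y\to X$ the corresponding branched covering. A Galois covering of smooth proper curves over $k$ with cyclic inertia groups lifts to a Galois covering of smooth proper curves over a finite extension $R_1$ of $W(k)$ (\cite{OW}, \cite{Po}). Let $\cY$ be such a lifting of $Y$.

Let $y\in Y$ and write $\widehat\cO_{\cY,y}=R_1[[w]]$. For $\sigma\neq1$ in the stabilizer $\G_y$, the reduction of $\sigma(w)-w$ is a non-zero element of $wk[[w]]$. It has order one if $\sigma$ has order prime to $p$. By Weierstrass preparation, $\sigma$ has a fixed geometric point in the generic fiber specializing to $y$, and exactly one if its order is prime to $p$. Apply this to a generator of $\G_y$. After enlarging $R_1$, we get a section through $y$ fixed by $\G_y$; if $\G_y=1$, any section will do. Choose such a section for one point $y$ above each $x\in D$, and let $\cD$ be the union of their translates under $\G$. It is a disjoint union of sections, and $\cD_s$ is the inverse image of $D$.

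Let $Y^\circ$ be the geometric generic fiber of $\cY-\cD$. A non-trivial element of $\G$ of order prime to $p$ has all its fixed points on $\cD$. So the stabilizers of the points of $Y^\circ$ are cyclic $p$-groups. Let $C_1,\dots,C_m$ be the stabilizers of representatives of the non-free orbits.

Apply \ref{glue} with $Z=\cD_s$ and take $\G$-equivariant objects. We find that $\Tors(U,\sG;(T_x))$ is equivalent to the groupoid of objects of $\Tors_\G(Y^\circ,N)$ equipped with isomorphisms to given equivariant torsors on the punctured neighborhoods of the points of $\cD$ above $\Sigma$. We are now in characteristic zero, and may compute over $\mathbb C$. The orbifold $[Y^\circ/\G]$ has genus $g$, one puncture for each $x\in D$, and $m$ cone points. Choose $x_0\in D-\Sigma$ and use the defining relation of the orbifold fundamental group to eliminate the loop around $x_0$. This group is then the free product of $C_1,\dots,C_m$ and of a free group. The free group has a basis consisting of $2g$ elements and of loops $\gamma_x$ around the points $x\in D-\{x_0\}$.

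Our groupoid is the quotient by $N$ of the set of pairs $(c,(n_x)_{x\in\Sigma})$, where $c$ is a cocycle with values in $N$ and $n_x\in N$ transforms a given cocycle on $\langle\gamma_x\rangle$ into the restriction of $c$. For $x\in\Sigma$, the element $n_x$ is arbitrary and determines $c(\gamma_x)$. The values of $c$ on the other basis elements are arbitrary. By \ref{coprime}(c), the mass is
\begin{equation}\label{orb}
(\sharp N)^{-\chi(U)}\prod_{j=1}^m[N:N^{C_j}].
\end{equation}

This computation is valid for every $p'$-group with an action of $\G$, with the same subgroups $C_j$. Take $\Sigma=\emptyset$ and a representation $V$ of $\G$ over a finite field of characteristic $\ell$. We obtain
\[
\chi(U,V)=\chi(U)\dim V-\sum_j\codim V^{C_j}.
\]
By additivity, this holds for all $V\in R_\ell(\G)$. Taking $V=L_\ell(N)$ and using \ref{lin}(i), we see that \eqref{orb} equals $e(U,\sG)$.
\end{proof}

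\begin{lemma}\label{simple}
If $N$ is a non-abelian simple $p'$-group, the hypothesis of \ref{cyclic} is satisfied.
\end{lemma}

\begin{proof}
We use the classification of finite simple groups. The order of $N$ is even, so $p$ is odd. We claim that $\Aut(N)$ has a normal $p'$-subgroup whose quotient is a cyclic $p$-group. If $N$ is alternating or sporadic, $\Out(N)$ is a $2$-group. Suppose that $N$ is of Lie type. Then $\Out(N)$ has a normal subgroup of diagonal automorphisms, and every prime dividing the order of this subgroup divides $\sharp N$. The quotient is the direct product of a cyclic group and of a group of graph automorphisms. The latter has order at most $2$, except in type $D_4$, where it has order $6$ and $3$ divides $\sharp N$ (\cite{GLS} 2.5.12). The claim follows.

The image $I$ of $I_x$ therefore has a normal $p'$-subgroup $C$ such that $I/C$ is a cyclic $p$-group. As an inertia group, it also has a normal $p$-subgroup $P$ such that $I/P$ is a cyclic $p'$-group. So $I=P\times C$ is cyclic.
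\end{proof}

\subsection{}\label{proofGOS}
\emph{Proof of \ref{GOS}.}
We first restate the theorem. Let $N$ be a normal $p'$-subgroup of a finite group $E$, and $\alpha:\pi_1(U)\to E/N$ a continuous homomorphism. For $x\in\Sigma$, fix a path defining $I_x\to\pi_1(U)$, and a lifting $\rho_x:I_x\to E$ of $\alpha|_{I_x}$. Let $Z(E,N,\alpha)$ be the set of pairs $(\rho,(n_x)_{x\in\Sigma})$, where $\rho:\pi_1(U)\to E$ lifts $\alpha$, $n_x\in N$ and $\rho|_{I_x}=n_x\rho_xn_x^{-1}$. By \ref{lift}, $\alpha$ has a lifting $\rho_0$. Conjugation through $\rho_0$ defines a sheaf $\sG$ with stalk $N$, and the other liftings are the $c\rho_0$, for $c$ a cocycle. The $\rho_x$ define torsors $T_x$, and $\Tors(U,\sG;(T_x))$ is the quotient of $Z(E,N,\alpha)$ by $N$. Every pair $(\sG,(T_x))$ arises in this way, from a semi-direct product. So the theorem is equivalent to
\begin{equation}\label{Z}
\sharp Z(E,N,\alpha)=\sharp N\cdot\prod_\ell\ell^{-\chi(U,\alpha^*L_\ell(N))}.
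\end{equation}

We prove this by induction on $\sharp N$, for all curves at once. The case $N=1$ is trivial. We may assume that $\alpha$ is surjective.

Suppose that $N$ contains a subgroup $N'$, normal in $E$ and different from $1$ and $N$. Reduction modulo $N'$ defines a map $Z(E,N,\alpha)\to Z(E/N',N/N',\alpha)$. Let $(\rho'',(n''_x))$ be an element of the target, and lift each $n''_x$ to $\tilde n_x\in N$. The fiber above this element is the set $Z(E,N',\rho'')$ formed with the local liftings $\tilde n_x\rho_x\tilde n_x^{-1}$. By \ref{lin}(ii),
\[
\rho''^*L_\ell(N')=\alpha^*L_\ell(N)-\alpha^*L_\ell(N/N').
\]
So \eqref{Z} follows from the induction hypothesis, applied to the target and to the fibers.

Suppose now that $N$ is a minimal normal subgroup of $E$. If it is abelian, it is elementary abelian and we apply \ref{abelian}. Otherwise $N=N_1\times\dots\times N_r$, where the $N_i$ are non-abelian simple groups permuted transitively by $E$. Since $E=N\rho_0(\pi_1(U))$, the group $\pi_1(U)$ permutes them transitively too. If $r=1$, we apply \ref{simple} and \ref{cyclic}. If $r>1$, then $\sG=f_*\sG_1$, where $f:U_1\to U$ is a connected \'etale covering of degree $r$ and $\sG_1$ has stalk $N_1$. The functor $f_*$ identifies $\sG_1$-torsors with $\sG$-torsors, over $U$ and over each $K_x$. Our groupoid is thus one of the same kind for $(U_1,\sG_1)$, with conditions at the points above $\Sigma$. By induction its mass is $e(U_1,\sG_1)$. This equals $e(U,\sG)$ by \ref{pequiv}(ii) and \ref{abGOS}. \qed

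\section{Non-abelian nearby cycles on relative curves}

\subsection{}\label{setting}
We treat Milnor fibers and curves over $K$ together. Let $U$ be one of the following.
\begin{itemize}
\item[(a)] A dense open subscheme $u:U\to H_\eta$, where $H$ is the henselization of a normal flat relative curve over $S$ at a closed point of the special fiber, the curve being smooth over $S$ outside this point. Such schemes $H$ are stable under finite extension of the trait (\cite{Ka1} 5.4).
\item[(b)] A smooth, affine and geometrically connected curve over $K$.
\end{itemize}
Let $K'$ be a perfect algebraic extension of $K$ whose absolute Galois group is pro-$p$. The two main examples are an algebraic closure $\overline K$, and the perfect closure of the maximal tamely ramified extension. The scheme $U_{\overline K}$ is connected and is a limit of affine curves. Hence $U_{K'}$ is connected, and the cohomology of an $\ell$-torsion sheaf on it vanishes in degrees $\geqslant2$.

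\begin{theorem}\label{main}
Let $\sG$ be a locally constant sheaf of $p'$-groups on $U_{K'}$. The groupoid $\Tors(U_{K'},\sG)$ is finite, of mass
\[
\prod_\ell\ell^{-\chi(U_{K'},L_\ell(\sG))}.
\]
In case \emph{(a)}, the groupoid $\Tors(H_{K'},u_!\sG)$ is finite and has the same mass.
\end{theorem}

The proof occupies \ref{model}--\ref{end}. We write $\sT$ for either groupoid, and call the second one the \emph{framed} case. A $u_!\sG$-torsor is a $\sG$-torsor on $U_{K'}$ with a trivialization over the punctured henselization at each point of $H_{K'}-U_{K'}$.

\subsection{}\label{model}
We construct an equivariant semi-stable model. After replacing $K$ by a finite extension contained in $K'$, the sheaf $\sG$ is defined on $U$ and is trivialized by a Galois \'etale covering $\widetilde U\to U$ of group $\G^0$. Put $W=H$ in case (a). In case (b), let $W$ be a normal proper flat $R$-curve containing $U$ as a dense open subscheme.

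For a finite normal extension $K_1/K$ with ring of integers $R_1$, let $Y$ be the normalization of $W$ in $\widetilde U_{K_1}$. It is finite over $W$. For $K_1$ large enough, the generic fiber of $Y$ is smooth over $K_1$, and its points outside $\widetilde U_{K_1}$ are rational. After enlarging $K_1$ again, there is a unique minimal modification $\cY\to Y$, trivial on the generic fiber, such that $\cY$ is semi-stable and these points extend to disjoint sections in the smooth locus (\cite{Te} 1.1, 1.5). In case (a), we apply this theorem over an \'etale neighborhood on which the covering is defined, and then henselize. Let $\cD$ be the union of the sections. By uniqueness, $\G^0\times\Aut(K_1/K)$ acts on $(\cY,\cD)$.

We make two further equivariant modifications. In case (a), if the fiber of $\cY$ above a closed point of $Y$ is a single smooth point, we blow it up. Then we enlarge $K_1$ so that every node has an equation $ww'=\pi_1^{2a}$, where $\pi_1$ is a uniformizer of $R_1$, and we blow up the ideals $(w,w',\pi_1^a)$. These ideals do not depend on the coordinates. Every node now joins an old component to a new one.

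Put $L=K'K_1$ and $\G=\G^0\times\Gal(L/K')$. The second factor is a $p$-group. We are in the situation of \ref{ss} over $R_1$, and $\G$ acts on $\cY\otimes_{R_1}\cO_L$. Its action on $\cY_s$ is $k$-linear. The scheme $Y^\circ=\widetilde U_L$ is a $\G$-torsor over $U_{K'}$. So
\[
\Tors(U_{K'},\sG)\simeq\Tors_\G(Y^\circ,N),
\]
where $N$ is the stalk of $\sG$. The two components of $\cY_s$ through a node lie in different orbits of $\G$.

In case (b), all irreducible components of $\cY_s$ are proper, and each connected component of $\cY_s$ contains a marked point. In case (a), each connected component of $\cY_s$ is the union of a connected proper curve, which is the fiber above a closed point of $Y$, and of at least one non-proper irreducible component. Each of the latter is a henselian trait meeting the proper curve at a node.

\begin{lemma}\label{stab}
The stabilizer $\G_z$ of a smooth unmarked closed point $z$ of $\cY_s$ is a $p$-group.
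\end{lemma}

\begin{proof}
Let $\sigma\in\G_z$ have order $n$ prime to $p$. It lies in $\G^0$, so it acts $R_1$-linearly. Let $w$ be a coordinate at $z$, and let $\zeta\in\mu_n(R_1)$ lift the eigenvalue of $\sigma$ on the cotangent space of $\cY_s$ at $z$. Then $w_1=\frac1n\sum_{i=0}^{n-1}\zeta^{-i}\sigma^i(w)$ is a coordinate, and $\sigma(w_1)=\zeta w_1$. The section $w_1=0$ gives a rational point of $Y^\circ$ fixed by $\sigma$. As the action is free, $\sigma=1$.
\end{proof}

\subsection{}\label{vertices}
Let $v$ be a $\G$-orbit of proper irreducible components of $\cY_s$. Choose a component $Y_v$ in it, with stabilizer $\G_v$, and let $Q_v$ be the kernel of the action of $\G_v$ on $Y_v$. This is the inertia group of the covering along $Y_v$. By \ref{stab}, it is a $p$-group.

Let $Z_0$ be the finite set of smooth unmarked closed points whose stabilizer acts non-trivially on their component. Let $Z$ be the union of $Z_0$, of the nodes and of the marked points. The group $\G_v/Q_v$ acts freely on $Y_v-Z$. Denote by $U_v$ the quotient curve, and by $\sG_v$ the sheaf on $U_v$ with stalk $N^{Q_v}$. By \ref{fixed},
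\begin{equation}\label{vertex}
\Tors_{\G_v}(Y_v-Z,N)\simeq\Tors(U_v,\sG_v).
\end{equation}
The points at infinity of $U_v$ are the $\G_v$-orbits of $Y_v\cap Z$. If $x$ is such a point and $b$ is a branch above it, with stabilizer $\G_b$, we have a compatible equivalence
\begin{equation}\label{branch}
\Tors_{\G_b}(K_b,N)\simeq\Tors(K_x,\sG_v).
\end{equation}

\begin{proposition}\label{product}
In both the framed and the unframed case, $\sT$ is finite and
\[
|\sT|=\prod_ve(U_v,\sG_v)\cdot\prod_{z\in Z_0/\G}\frac1{\sharp N^{\G_z}}.
\]
\end{proposition}

\begin{proof}
Consider the graph whose vertices are the orbits $v$, and whose edges are the orbits of the nodes lying on two proper components. By \ref{model}, an edge has two distinct ends, and the stabilizer of a node preserves both branches. Call a point of $Z$ \emph{free} if it is a node lying on a non-proper component, or if it is marked and we are in the unframed case. By \ref{model}, every connected component of the graph has a vertex carrying a free point.

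Passing to $\G$-equivariant objects preserves cartesian squares. By \ref{glue}, \eqref{vertex} and \eqref{branch}, an object of $\sT$ therefore amounts to the following data.
\begin{itemize}
\item[(1)] For each $z\in Z_0/\G$, an object $T_z$ of $\Tors_{\G_z}(z,N)$.
\item[(2)] For each $v$, a $\sG_v$-torsor $T_v$ on $U_v$.
\item[(3)] For each $z\in Z_0/\G$, corresponding to a point at infinity $x$ of $U_v$, an isomorphism of $T_v|_{K_x}$ with the torsor induced by $T_z$.
\item[(4)] For each edge, corresponding to points at infinity $x$ of $U_v$ and $x'$ of $U_{v'}$, an isomorphism of $T_v|_{K_x}$ with $T_{v'}|_{K_{x'}}$. Here we use the equivalence $\Tors(K_x,\sG_v)\simeq\Tors(K_{x'},\sG_{v'})$ given by \ref{glue}(ii).
\item[(5)] In the framed case, for each orbit of marked points, corresponding to a point at infinity $x$ of $U_v$, an isomorphism of $T_v|_{K_x}$ with a fixed torsor. The latter is the image of the trivial equivariant torsor over $K_y$ by \ref{glue}(ii) and (iii).
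\end{itemize}
There is no datum at a free point. For a marked point, this follows from \ref{glue}(ii). For a node $z$ on a non-proper component, this component minus $z$ is the spectrum of the field $K_b$ of its branch, so the two corresponding factors in the square of \ref{glue} cancel. We then apply \ref{glue}(ii) to the other branch.

Number the vertices $v_1,\dots,v_n$ by non-increasing distance to the set of vertices carrying a free point. Then each $v_i$ either carries a free point or is joined by an edge to some $v_j$ with $j>i$. Let $\sT_i$ be the groupoid of all the data (1), together with those data (2)--(5) that involve only the vertices $v_1,\dots,v_i$. We have $\sT_n=\sT$. By \ref{fixed}, $\sT_0$ has mass $\prod_z(\sharp N^{\G_z})^{-1}$.

Every fiber of $\sT_i\to\sT_{i-1}$ has the form $\Tors(U_{v_i},\sG_{v_i};(T_x)_{x\in\Sigma})$. The set $\Sigma$ contains neither the free points nor the points corresponding to edges toward later vertices. So it omits at least one point at infinity. By \ref{GOS}, the fiber has mass $e(U_{v_i},\sG_{v_i})$, whatever the torsors $T_x$ are. We conclude by \ref{mass}.
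\end{proof}

\subsection{}\label{end}
\emph{End of the proof of \ref{main}.}
For $V\in R_\ell(\G)$, put
\[
a(V)=\sum_v\chi(U_v,V^{Q_v})+\sum_{z\in Z_0/\G}\dim V^{\G_z}.
\]
This is an additive function of $V$. By \ref{pequiv}(iii), \ref{abGOS} and \ref{lin}(i), Proposition \ref{product} says that
\begin{equation}\label{aform}
|\sT|=\prod_\ell\ell^{-a(L_\ell(N))}.
\end{equation}

The model $\cY$ serves for every $p'$-group with an action of $\G$. Apply \ref{product} to a representation $V$ of $\G$ over a finite field $\Lambda$ of characteristic $\ell$. By \ref{abelian}, $e(U_v,V^{Q_v})$ is the mass of $\Tors(U_v,V^{Q_v})$, which is $(\sharp\Lambda)^{-\chi(U_v,V^{Q_v})}$. So $\Tors(U_{K'},V)$ has mass $(\sharp\Lambda)^{-a(V)}$. Since the cohomology vanishes in degrees $\geqslant2$, this means that $a(V)=\chi(U_{K'},V)$. In case (a), the framed case gives in the same way
\begin{equation}\label{shriek}
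\chi(H_{K'},u_!V)=a(V)=\chi(U_{K'},V).
\end{equation}
These equalities extend to $R_\ell(\G)$ by additivity. Substituting them in \eqref{aform} proves the theorem. \qed

\subsection{}
We recall the Deligne--Kato formula in case (a) (\cite{Ka1} 6.7, \cite{Hu} 11.9). Let $\delta(H)$ be the $\delta$-invariant of the reduced curve $H_s$. For a locally constant constructible sheaf $\sF$ of vector spaces on $U$, over a finite field of characteristic $\ell$, it reads
\begin{equation}\label{DKab}
\chi(H_{\bar\eta},u_!\sF)=\varphi_s(\sF)-\varphi_\eta(\sF)-2\delta(H)\rank(\sF).
\end{equation}
After a suitable finite extension of the trait, $\varphi_s(\sF)$ is the sum over the generic points $\mathfrak p$ of $H_s$ of
\[
-\mathrm{ord}_{\mathfrak p}\,\mathrm{CC}(\sF_{\mathfrak p})+\sw(\overline\sF_{\mathfrak p})+\rank(\overline\sF_{\mathfrak p}).
\]
Here $\mathrm{CC}(\sF_{\mathfrak p})$ is the Abbes--Saito characteristic cycle of the local Galois representation at $\mathfrak p$, and $\overline\sF_{\mathfrak p}$ is the unramified part of this representation (\cite{Hu} 11.6).

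\begin{corollary}\label{DK}
In case \emph{(a)}, let $\sG$ be a locally constant sheaf of $p'$-groups on $U$, with stalk $N$. The groupoids $\Tors(H_{\bar\eta},u_!\sG)$ and $\Tors(U_{\bar\eta},\sG)$ both have mass
\[
(\sharp N)^{2\delta(H)}\prod_\ell\ell^{\,\varphi_\eta(L_\ell(\sG))-\varphi_s(L_\ell(\sG))}.
\]
\end{corollary}

\begin{proof}
Combine \ref{main} for $K'=\overline K$ with \eqref{shriek} and \eqref{DKab}. The rank of $L_\ell(\sG)$ is $v_\ell(\sharp N)$.
\end{proof}

\section{Fundamental groups of wild coverings}

\subsection{}\label{adm}
We call a scheme \emph{admissible} if it is a smooth connected affine curve over $k$, or a scheme of the form $U_{K'}$ as in \ref{setting}. Only $p$ is fixed here; the fields $k$, $K$ and $K'$ may vary. Let $\alpha:G\to\G$ be a continuous surjection of profinite groups. We denote by $\Pi(\alpha)$ the quotient of $G$ that is an extension of $\G$ by the maximal prime-to-$p$ quotient of $\ker(\alpha)$.

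\begin{corollary}\label{count}
Let $U$ be admissible, $N$ a normal $p'$-subgroup of a finite group $E$, and $\alpha:\pi_1(U)\to E/N$ a continuous homomorphism. The number of liftings of $\alpha$ to $E$ is
\[
\sharp N\cdot\prod_\ell\ell^{-\chi(U,\alpha^*L_\ell(N))}.
\]
\end{corollary}

\begin{proof}
By \ref{lift}, there is a lifting $\rho_0$. As in \ref{proofGOS}, it defines a sheaf $\sG$ with $L_\ell(\sG)=\alpha^*L_\ell(N)$, and $\Tors(U,\sG)$ is the quotient by $N$ of the set of liftings. Apply \ref{GOS} or \ref{main}.
\end{proof}

If $\alpha$ is surjective, M\"obius inversion over the subgroups of $E$ mapping onto $E/N$ gives the number of surjective liftings. This decides whether an embedding problem with prime-to-$p$ kernel has a proper solution without new branch points.

\begin{lemma}\label{lovasz}
Let $\Pi$ and $\Pi'$ be extensions of a profinite group $\G$ by profinite groups of order prime to $p$. Consider the surjections $E\to\overline\G$ whose kernel is a $p'$-group and whose target is a finite quotient of $\G$. Suppose that, for each of them, $\Hom_{\overline\G}(\Pi,E)$ and $\Hom_{\overline\G}(\Pi',E)$ are finite sets of the same cardinality. Then $\Pi$ and $\Pi'$ are isomorphic over $\G$.
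\end{lemma}

\begin{proof}
The argument is classical. Sorting the homomorphisms by their image, we see by induction on $\sharp E$ that the numbers of surjective ones agree. Let $M$ be an open normal subgroup of $\Pi'$, and $\overline\G$ the quotient of $\G$ by its image. The set of surjections $\Pi\to\Pi'/M$ over $\overline\G$ is then finite and non-empty. These sets form a projective system, and an element of the limit is a surjection $f:\Pi\to\Pi'$ over $\G$. In the same way, there is a surjection $f':\Pi'\to\Pi$ over $\G$. Composition with $f'f$ is injective on each finite set $\Hom_{\overline\G}(\Pi,E)$, and hence bijective. So every finite quotient map of $\Pi$ factors through $f'f$, and $f$ is injective.
\end{proof}

\begin{theorem}\label{structure}
Let $U$ and $U'$ be admissible. Let $\alpha:\pi_1(U)\to\G$ and $\alpha':\pi_1(U')\to\G$ be continuous surjections onto a profinite group. The following conditions are equivalent.
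\begin{itemize}
\item[(i)] The groups $\Pi(\alpha)$ and $\Pi(\alpha')$ are isomorphic over $\G$.
\item[(ii)] For every continuous representation $V$ of $\G$ of finite dimension over a finite field of characteristic different from $p$, we have $\chi(U,\alpha^*V)=\chi(U',\alpha'^*V)$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\rH^i(U,\alpha^*V)=\rH^i(\Pi(\alpha),V)$ for $i=0,1$, and the left side vanishes for $i\geqslant2$. So (i) implies (ii). Conversely, let $E\to\overline\G$ be as in \ref{lovasz}. Every homomorphism $\pi_1(U)\to E$ over $\overline\G$ factors through $\Pi(\alpha)$, and likewise for $U'$. By \ref{count}, condition (ii) thus implies the hypothesis of \ref{lovasz}.
\end{proof}

For affine curves over $k$, condition (ii) is a condition on Swan conductors \eqref{abGOSeq}. For Milnor fibers, it is a condition on Swan conductors and on Abbes--Saito characteristic cycles \eqref{DKab}.

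\begin{corollary}\label{presentation}
Let $U=X-D$ be as in \ref{framed}, and $\alpha:\pi_1(U)\to\G$ a surjection onto a finite $p$-group. For $x\in D$, let $\G_x^t$ be the image of $I_x^t$. Assume that the jumps of these filtrations are integers, as is the case if $\G$ is abelian. Let $\Phi$ be the profinite completion of the free product of a free group of rank $1-\chi(U)$ and of the groups $\G_x^i$, for $x\in D$ and integers $i\geqslant1$.

Then there is a surjection $\beta:\Phi\to\G$ inducing the inclusion on each $\G_x^i$. For every such $\beta$, the groups $\Pi(\alpha)$ and $\Pi(\beta)$ are isomorphic over $\G$.
\end{corollary}

\begin{proof}
The group $\G_x^1$ is the whole inertia group at $x$. The quotient of $\G$ by the normal closure of these groups is a quotient of $\pi_1(X)$, so it is generated by $2g\leqslant1-\chi(U)$ elements. Liftings of these elements, together with the $\G_x^1$, generate the Frattini quotient of $\G$, and hence $\G$. So $\beta$ exists.

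Let $E\to\overline\G$ be as in \ref{lovasz}, with kernel $N$. Replacing $E$ by $E\times_{\overline\G}\G$, we may assume that $\overline\G=\G$. The group $\G_x^i$ has a lifting $P_x^i\subset E$, and by \ref{coprime}(c) it has exactly $[N:N^{P_x^i}]$ liftings. Therefore
\[
\sharp\Hom_\G(\Pi(\beta),E)=(\sharp N)^{1-\chi(U)}\prod_{x,i}[N:N^{P_x^i}].
\]
We have $\G_x^t=\G_x^i$ for $i-1<t\leqslant i$. So this number is $\sharp\Hom_\G(\Pi(\alpha),E)$, by \ref{count}, \eqref{abGOSeq} and \ref{lin}(i). We conclude by \ref{lovasz}.
\end{proof}

\subsection{}
Let $P\subset\Aut(\overline K/K)$ be the wild inertia group, $K'$ its fixed field, and $U$ as in \ref{setting}. Put $\Delta(U)=\pi_1(U_{\overline K})^{(p')}$. For the canonical surjection $\alpha:\pi_1(U_{K'})\to P$, the group $\Pi(\alpha)$ is an extension of $P$ by $\Delta(U)$. Its Sylow pro-$p$-subgroups are complements of $\Delta(U)$, and they are conjugate under $\Delta(U)$. So $P$ acts on $\Delta(U)$, and the action is well defined up to an inner automorphism.

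\begin{corollary}\label{monodromy}
Let $U$ and $U'$ be as in \ref{setting}, over the same field $K$. There is a $P$-equivariant isomorphism $\Delta(U)\simeq\Delta(U')$ if and only if the representations $\rH^1(U_{\overline K},\F_\ell)$ and $\rH^1(U'_{\overline K},\F_\ell)$ of $P$ are isomorphic for every $\ell\neq p$.
\end{corollary}

\begin{proof}
The condition is necessary, since $\rH^1(U_{\overline K},\F_\ell)=\Hom(\Delta(U),\F_\ell)$. Conversely, for a representation $V$ of $P$ over a finite field of characteristic $\ell$, we have
\[
\chi(U_{K'},\alpha^*V)=\dim V^P-\dim\big(\rH^1(U_{\overline K},\F_\ell)\otimes_{\F_\ell} V\big)^P,
\]
and likewise for $U'$. By \ref{structure}, the two extensions of $P$ are isomorphic. After composing with an inner automorphism, the isomorphism carries one chosen complement to the other. Its restriction to $\Delta(U)$ is then $P$-equivariant.
\end{proof}

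\begin{thebibliography}{SGA1}

\bibitem[Gi]{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}. Grundlehren Math. Wiss. \textbf{179}, Springer (1971).

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}. Math. Surveys Monogr. \textbf{40.3}, Amer. Math. Soc. (1998).

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}. LNM \textbf{224}, Springer (1971).

\bibitem[Hu]{Hu} H. Hu, \emph{Ramification and nearby cycles for $\ell$-adic sheaves on relative curves}. Tohoku Math. J. \textbf{67} (2015), 153--194.

\bibitem[Il]{Il} L. Illusie, \emph{An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic \'etale cohomology}. Ast\'erisque \textbf{279} (2002), 271--322.

\bibitem[Is]{Is} I. M. Isaacs, \emph{Finite group theory}. Grad. Stud. Math. \textbf{92}, Amer. Math. Soc. (2008).

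\bibitem[Ka1]{Ka1} K. Kato, \emph{Vanishing cycles, ramification of valuations, and class field theory}. Duke Math. J. \textbf{55} (1987), 629--659.

\bibitem[Ka2]{Ka2} K. Kato, \emph{Swan conductors with differential values}. Adv. Stud. Pure Math. \textbf{12} (1987), 315--342.

\bibitem[La]{La} G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}. Ast\'erisque \textbf{82--83} (1981), 173--219.

\bibitem[OW]{OW} A. Obus and S. Wewers, \emph{Cyclic extensions and the local lifting problem}. Ann. of Math. \textbf{180} (2014), 233--284.

\bibitem[Od]{Od} T. Oda, \emph{A note on ramification of the Galois representation on the fundamental group of an algebraic curve, II}. J. Number Theory \textbf{53} (1995), 342--355.

\bibitem[Po]{Po} F. Pop, \emph{The Oort conjecture on lifting covers of curves}. Ann. of Math. \textbf{180} (2014), 285--322.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes}. S\'eminaire Bourbaki, Exp. \textbf{286} (1965).

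\bibitem[Sa1]{Sa1} M. Sa\"\i di, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}. Compositio Math. \textbf{107} (1997), 319--338.

\bibitem[Sa2]{Sa2} M. Sa\"\i di, \emph{On \'etale fundamental groups of formal fibres of $p$-adic curves}. Tohoku Math. J. \textbf{72} (2020), 63--76.

\bibitem[Se1]{Se1} J.-P. Serre, \emph{Linear representations of finite groups}. GTM \textbf{42}, Springer (1977).

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}. C. R. Acad. Sci. Paris \textbf{311} (1990), 341--346.

\bibitem[Te]{Te} M. Temkin, \emph{Stable modification of relative curves}. J. Algebraic Geom. \textbf{19} (2010), 603--677.

\bibitem[Wi]{Wi} H. Wielandt, \emph{Beziehungen zwischen den Fixpunktzahlen von Automorphismengruppen einer endlichen Gruppe}. Math. Z. \textbf{73} (1960), 146--158.

\end{thebibliography}
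\end{document}
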